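\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb}
\usepackage[textwidth=16.4cm,textheight=22cm,centering]{geometry}
\usepackage{enumerate}
\usepackage[colorlinks,breaklinks]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\newcommand{\ud}{\mathrm{d}}
\newcommand{\ue}{\mathrm{e}}
\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\tr}{tr}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\balpha}{{\boldsymbol\alpha}}
\newcommand{\bbeta}{{\boldsymbol\beta}}
\newcommand{\bchi}{{\boldsymbol\chi}}
\newcommand{\bxi}{{\boldsymbol\xi}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fA}{\mathfrak{A}}

\begin{document}

\title[An elementary proof of an arcsine law]{An elementary proof of the arcsine law for multiplicative analogues of Kloosterman sums}
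\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{11L40, 11L05, 11T24, 20C33}
\keywords{character sum, Gauss sum, equidistribution, arcsine law, moment, Bruhat decomposition}

\begin{abstract}
Xi proved that the sums $p^{-1/2}\sum_a\chi(a+\overline a)$ obey an arcsine law as $\chi$ varies over the non-trivial even characters mod $p$. His proof and the later ones depend on Deligne's Riemann Hypothesis over finite fields. We give a short proof of all four of his equidistribution theorems that uses no algebraic geometry. The cancellation comes from Bessel's inequality in the group algebra of $\GL_r(\bF_p)$ and from the Bruhat decomposition. The same argument gives the asymptotics of all positive real moments. Katz's bound for hypergeometric sums is used only to sharpen the error terms in these moments.
\end{abstract}

\maketitle

\section{Introduction and the main results}

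\subsection{Notation and conventions}
The letter $p$ denotes an odd prime, and $\psi(x)=\ue^{2\pi ix/p}$.
\begin{itemize}
\item A character mod $p$ is a character of $\bF_p^\times$, extended by $0$ at $0$. The trivial one is $\chi_0$ and the quadratic one is $\phi$.
\item $\fA(p)$ is the set of the $(p-3)/2$ non-trivial even characters mod $p$.
\item $\overline a$ is the inverse of $a\in\bF_p^\times$.
\item $\tau(\chi)=\sum_{x\neq0}\chi(x)\psi(x)$ is the Gauss sum, and $\varepsilon_p=\tau(\phi)/\sqrt p\in\{1,i\}$.
\end{itemize}

\subsection{Backgrounds}
Replacing the additive character in a Kloosterman sum by a multiplicative one leads to
\[
K(\chi)=\frac1{\sqrt p}\sum_{a\in\bF_p^\times}\chi(a+\overline a),
\]
which is zero for odd $\chi$. Xi \cite{Xi21} determined the distribution of $K(\chi)$ over $\fA(p)$. He expressed $K(\rho^2)$ through
\[
\omega(\rho)=\frac{\tau(\rho)\overline{\tau(\rho\phi)}}{p}
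\]
and applied the method of moments. The difficulty is to show, for each fixed $k\geqslant1$, that
\[
W_k(t)=\frac1{p-1}\sum_{\rho}\rho(t)\omega(\rho)^k\qquad(t\in\bF_p^\times)
\]
tends to $0$; here $\rho$ runs over all characters mod $p$. Xi takes this from Katz's theory of hypergeometric sheaves \cite{Ka90}, which rests on Deligne's theorem \cite{De80}.

Kunisky \cite{Ku23} later derived the arcsine law from free probability. The shortest route known to us is to apply Weyl's criterion directly to the angles of Gauss sums, as in Katz \cite[Theorem 9.5]{Ka88} and Rojas-Le\'on \cite{RL22}. In all these arguments the cancellation is supplied by Deligne's work. A much shorter proof of Deligne's theorem has recently been suggested by Alp\"oge and expounded by Zhang \cite{Zh26}, but it still requires $\ell$-adic cohomology, the trace formula, Artin vanishing and a weak Lefschetz theorem. On the elementary side, Parseval's identity only gives $|W_k(t)|\leqslant1$; compare the bound for hyper-Kloosterman sums in \cite{Fu01}.

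Our purpose is to remove the algebraic geometry altogether.

\subsection{Equidistributions}
The following statement collects Theorems 1.1--1.4 of \cite{Xi21}. Equidistribution means, as usual, weak convergence of the normalized counting measures.

\begin{theorem}[Xi]\label{thm:equidistribution}
Let $\chi$ run over $\fA(p)$ and let $p\to+\infty$.
\begin{enumerate}[\rm(i)]
\item The numbers $|K(\chi)|$ equidistribute in $[0,2]$ for the measure $\frac2\pi\frac{\ud x}{\sqrt{4-x^2}}$.
\item The numbers $\varepsilon_p\overline\chi(2)K(\chi)$ are real and equidistribute in $[-2,2]$ for $\frac1\pi\frac{\ud x}{\sqrt{4-x^2}}$.
\item The numbers $K(\chi)$ equidistribute in the disk of radius $2$ for the measure given, at $x+iy=s\ue^{i\varphi}$, by
\[
\frac1{\pi^2}\frac{\ud s\,\ud\varphi}{\sqrt{4-s^2}}
=\frac1{\pi^2}\frac{\ud x\,\ud y}{\sqrt{x^2+y^2}\sqrt{4-x^2-y^2}}.
\]
\end{enumerate}
\end{theorem}

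It follows in a few lines from the next estimate, which is proved from scratch.

\begin{theorem}\label{thm:W}
For all odd primes $p$, all $k\geqslant1$ and all $t\in\bF_p^\times$,
\[
|W_k(t)|\leqslant\sqrt{2k+1}\,(p-1)^{-\frac1{4k+2}}.
\]
\end{theorem}

The idea is to bound the power $W_k(t)^r$ with $r=2k+1$. A product of $r$ Gauss sums is an eigenvalue of a single Gauss sum on $\GL_r(\bF_p)$, so $\omega^k$ lifts to the group algebra of $\GL_r(\bF_p)$. After a suitable projection, the $p-1$ twists of this lift by characters of the determinant are \emph{exactly} orthogonal. Averaging them gains a factor $(p-1)^{-1/2}$, and Bessel's inequality passes the gain to $W_k(t)^r$.

Several ingredients are borrowed. Gauss sums on $\GL_r$ and their eigenvalues are due to Kondo \cite{Ko63}, and we compute the eigenvalues by the unipotent averaging familiar from Braverman and Kazhdan \cite{BK03}. The projection is that of Gelfand and Graev, which was studied together with these Gauss sums by Curtis and Shinoda \cite{CS04}. The orthogonality in Lemma \ref{lm:orthogonal} was suggested by the link between Bessel functions on $\GL_r$ and $L$-functions of Kloosterman sums in Zelingher \cite{Ze22}. Combining positivity with an average over twists imitates Luo, Rudnick and Sarnak \cite{LRS95}. No result of these papers is assumed. We do not know of an earlier proof of Theorem \ref{thm:equidistribution} without cohomology.

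\subsection{Moments}
For $\kappa>0$ and $n\in\bZ$, define $R_\kappa(n,p)$ by
\[
M_\kappa(n,p):=\sum_{\chi\neq\chi_0}\chi(n)|K(\chi)|^{2\kappa}
=\frac{\Gamma(2\kappa+1)}{2\Gamma(\kappa+1)^2}\,\Delta_n\,p+R_\kappa(n,p),
\]
where $\Delta_n$ is the indicator of $n\equiv\pm1\pmod p$.

\begin{theorem}\label{thm:moment}
Fix $\kappa>0$. The following hold uniformly in $n$ as $p\to+\infty$.
\begin{enumerate}[\rm(i)]
\item $R_\kappa(n,p)=o(p)$.
\item $R_\kappa(n,p)\ll_\kappa p^{\frac12}$ if $\kappa>\frac12$, and $R_\kappa(n,p)\ll_\kappa p^{\frac34-\frac\kappa2}\log p$ if $\kappa\leqslant\frac12$.
\end{enumerate}
\end{theorem}

Part (i) is elementary. Part (ii) is not: it quotes the same bound of Katz as \cite{Xi21}, and only the deduction is shorter. Theorems \ref{thm:equidistribution} and \ref{thm:W} do not depend on it.

Theorem 1.5 of \cite{Xi21} states that $R_\kappa(n,p)\ll\kappa4^\kappa p^{1/2}\log p$ for fixed $\kappa$ and all large $p$. Part (ii) recovers this for $\kappa\geqslant\frac12$ and removes the logarithm for $\kappa>\frac12$. For $\kappa<\frac12$ we do not reach that error term. The argument in \cite[Section 4]{Xi21} does not appear to reach it either, since its errors add up to a multiple of $\sum_jj\big|\binom\kappa j\big|$, which diverges for $0<\kappa<1$. We do not revisit the applications to $L$-values given there.

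\section{Preliminaries}

\subsection{Transformation of $K(\chi)$}
Recall from \cite[Chapter 3]{IK04} that $\tau(\chi_0)=-1$, that $|\tau(\rho)|=\sqrt p$ for $\rho\neq\chi_0$, and that the Jacobi sum satisfies
\begin{equation}\label{eq:Jacobi}
\sum_{c\in\bF_p}\rho(c)\phi(1-c)=\frac{\tau(\rho)\tau(\phi)}{\tau(\rho\phi)}=\varepsilon_p\sqrt p\,\omega(\rho)\qquad(\rho^2\neq\chi_0).
\end{equation}
In particular $|\omega(\rho)|\leqslant1$, with equality if $\rho^2\neq\chi_0$. The next identity is due to Xi \cite[Lemma 2.4]{Xi21}; we include its proof.

\begin{lemma}\label{lm:K}
If $\rho^2\neq\chi_0$, then $K(\rho^2)=\overline{\varepsilon_p}\,\rho(4)\big(\omega(\rho)+\overline{\omega(\rho)}\big)$.
\end{lemma}

\begin{proof}
The equation $a+\overline a=2b$ has $1+\phi(b^2-1)$ solutions $a$, and $\sum_b\rho^2(b)=0$. Hence
\[
\sqrt p\,K(\rho^2)=\rho(4)\sum_b\rho(b^2)\phi(b^2-1)=\rho(4)\phi(-1)\sum_c(1+\phi(c))\rho(c)\phi(1-c).
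\]
Apply \eqref{eq:Jacobi} to $\rho$ and to $\rho\phi$, and use $\omega(\rho\phi)=\overline{\omega(\rho)}$ and $\phi(-1)\varepsilon_p=\overline{\varepsilon_p}$.
\end{proof}

\subsection{Group algebras}
Let $G$ be a finite group. We write elements of $\bC[G]$ as $A=\sum_gA(g)\,g$, and put
\[
A^*=\sum_g\overline{A(g)}\,g^{-1},\qquad\langle A,A'\rangle=\sum_gA(g)\overline{A'(g)},\qquad\|A\|^2=\langle A,A\rangle.
\]
Multiplication by $A$, on either side, has as adjoint the multiplication by $A^*$ on the same side. If $\nu$ is a one-dimensional character of a subgroup $H$, then $\Pi=|H|^{-1}\sum_{h\in H}\overline\nu(h)\,h$ satisfies
\[
\Pi^2=\Pi^*=\Pi,\qquad h\Pi=\Pi h=\nu(h)\Pi\quad(h\in H).
\]
We call $\Pi$ the projection attached to $(H,\nu)$.

\subsection{The Bruhat decomposition}
Put $G_m=\GL_m(\bF_p)$, and let $B_m$ be its upper triangular subgroup. A tuple $\bchi=(\chi_1,\dots,\chi_m)$ of characters mod $p$ defines the character $\bchi(b)=\prod_j\chi_j(b_{jj})$ of $B_m$. Let $F_\bchi$ be the projection attached to $(B_m,\bchi)$. The following lemma is standard.

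\begin{lemma}\label{lm:Bruhat}
Let $g\in G_m$ and suppose that $F_\bchi\,g\,F_\bxi\neq0$. Then $\bxi$ is a permutation of $\bchi$. If moreover $\bxi=\bchi$ and the entries of $\bchi$ are distinct, then $g\in B_m$.
\end{lemma}

\begin{proof}
By Gaussian elimination, $g\in B_mwB_m$ for a permutation matrix $w$. Thus $A=F_\bchi wF_\bxi$ is non-zero. For diagonal $d\in G_m$ we have
\[
\bchi(d)A=F_\bchi\,dw\,F_\bxi=\bxi(w^{-1}dw)A.
\]
So $w$ permutes $\bxi$ into $\bchi$. Under the additional hypothesis this forces $w=1$.
\end{proof}

\section{Gauss sums on $\GL_r$}

Fix $r\geqslant2$. For $m<r$ we embed $G_m$ in $G_r$ by $g\mapsto\mathrm{diag}(g,I_{r-m})$. Let $U\subseteq G_r$ be the group of \emph{lower} unitriangular matrices, with its character $\Psi(u)=\psi(u_{21}+u_{32}+\dots+u_{r,r-1})$. Note that
\[
|U|=p^{r(r-1)/2},\qquad|B_r|=(p-1)^r|U|,\qquad U\cap B_r=\{1\}.
\]
Vectors are rows, and $\be_1,\dots,\be_r$ is the standard basis. For $\bx\in\bF_p^r$ with $x_1\neq0$, let $C(\bx)$ be the companion matrix with rows $\be_2,\dots,\be_r,\bx$. Its trace is $x_r$ and its determinant is $(-1)^{r-1}x_1$.

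For each character $\eta$ mod $p$, consider the following elements of $\bC[G_r]$:
\begin{gather*}
\cG_\eta=p^{-r^2/2}\sum_{g\in G_r}\eta(\det g)\psi(\tr g)\,g,\qquad
E=\frac1{|U|}\sum_{u\in U}\Psi(u)\,u,\\
S_\eta=p^{-r/2}\sum_{\bx:\,x_1\neq0}\eta\big((-1)^{r-1}x_1\big)\psi(x_r)\,C(\bx).
\end{gather*}
The elements $\cG_\eta$ and $\cG_\eta^*$ are central, and $E$ is the projection attached to $(U,\overline\Psi)$.

\begin{lemma}\label{lm:Gauss}
For every character $\eta$, the following hold.
\begin{enumerate}[\rm(i)]
\item Multiplication by $\cG_\eta$, and hence by $\cG_\eta^*$, does not increase norms.
\item $\cG_\eta F_\bchi=p^{-r/2}\,\tau(\eta\chi_1)\cdots\tau(\eta\chi_r)\,F_\bchi$ for every $r$-tuple $\bchi$.
\item $\cG_\eta E=S_\eta E$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have
\[
(\cG_\eta A)(g)=\eta(\det g)\,p^{-r^2/2}\sum_{y\in G_r}\psi(\tr gy)\,\eta(\det y)A(y^{-1}).
\]
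The claim follows from Parseval's identity on the additive group of all $r\times r$ matrices.

(ii) Let $N$ be the upper unitriangular group and $\Pi=|N|^{-1}\sum_{v\in N}v$. For $v\in N$ we have $\tr(gv)=\tr g+\sum_{i>j}g_{ij}v_{ji}$. So $(\cG_\eta\Pi)(g)=|N|^{-1}\sum_v\cG_\eta(gv)$ equals $\cG_\eta(g)$ if $g\in B_r$, and $0$ otherwise. Therefore
\[
\cG_\eta F_\bchi=\cG_\eta\Pi F_\bchi=\Big(\sum_{b\in B_r}\cG_\eta(b)\bchi(b)\Big)F_\bchi.
\]
In this sum the diagonal entries of $b$ produce the Gauss sums, and the other entries produce the factor $p^{r(r-1)/2}$.

(iii) Similarly, $\tr(gu)=\tr g+\sum_{i<j}g_{ij}u_{ji}$ for $u\in U$. So $(\cG_\eta E)(g)=|U|^{-1}\sum_u\cG_\eta(gu)\overline\Psi(u)$ equals $\cG_\eta(g)$ if
\[
g_{i,i+1}=1\quad(1\leqslant i<r),\qquad g_{ij}=0\quad(j>i+1),
\]
and $0$ otherwise. These conditions say that the first $r-1$ rows of $g$ are the last $r-1$ rows of some $u\in U$. Equivalently $g=C(\bx)u$, and then $\bx$ and $u$ are unique. Since $\psi(\tr C(\bx)u)=\psi(x_r)\Psi(u)$ and $p^{-r^2/2}=p^{-r/2}/|U|$, we obtain $\cG_\eta E=S_\eta E$.
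\end{proof}

The next lemma is the heart of the proof.

\begin{lemma}\label{lm:orthogonal}
Let $\balpha,\bbeta$ be $(r-1)$-tuples of characters which are not permutations of each other. Then
\[
\big\langle\cG_{\alpha_1}\cdots\cG_{\alpha_{r-1}}E,\ \cG_{\beta_1}\cdots\cG_{\beta_{r-1}}E\big\rangle=0.
\]
\end{lemma}

\begin{proof}
Put $P_\balpha=S_{\alpha_{r-1}}\cdots S_{\alpha_1}$. By Lemma \ref{lm:Gauss}(iii) and the centrality of the $\cG_\eta$, the inner product equals $\langle P_\balpha E,P_\bbeta E\rangle=\langle P_\balpha E,P_\bbeta\rangle$. It is thus enough to prove that
\begin{equation}\label{eq:goal}
\langle P_\balpha u,P_\bbeta\rangle=0\qquad\text{for every }u\in U.
\end{equation}

Let $b\in B_m$ with $1\leqslant m<r$, and obtain $b'\in B_{m-1}$ by deleting the first row and column of $b$ (here $B_0=\{1\}$). Comparing rows in $G_r$ gives
\[
C(\bx)\,b=b'\,C(\bx b).
\]
The substitution $\bx\mapsto\bx b$ multiplies $x_1$ by $b_{11}$, and it fixes $x_r$ because $m<r$. Hence $S_\eta\,b=\overline\eta(b_{11})\,b'S_\eta$. Applying this $r-1$ times, we find $P_\balpha\,b=\overline\balpha(b)P_\balpha$ for all $b\in B_{r-1}$. Consequently
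\begin{equation}\label{eq:absorb}
P_\balpha=P_\balpha F_{\overline\balpha},\qquad P_\bbeta=P_\bbeta F_{\overline\bbeta},
\end{equation}
where $F_{\overline\balpha},F_{\overline\bbeta}\in\bC[G_{r-1}]$.

Since $\be_iC(\bx)=\be_{i+1}$ for $i<r$, every matrix in the support of $P_\balpha$ or $P_\bbeta$ has first row $\be_r$. If $\be_ru\neq\be_r$, then $P_\balpha u$ and $P_\bbeta$ have disjoint supports, and \eqref{eq:goal} holds. If $\be_ru=\be_r$, then $u\in G_{r-1}$, and \eqref{eq:absorb} together with Lemma \ref{lm:Bruhat} gives
\[
\langle P_\balpha u,P_\bbeta\rangle=\langle P_\balpha\,F_{\overline\balpha}\,u\,F_{\overline\bbeta},\,P_\bbeta\rangle=0.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:W}}\label{sec:W}

Take $r=2k+1$ and form the central elements
\[
Z_\eta=(\cG_\eta\,\cG_{\eta\phi}^*)^k,\qquad Z=\frac1{p-1}\sum_\eta\eta(t)^rZ_\eta.
\]
We estimate $\|ZE\|$ from above and from below.

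For $\eta\neq\xi$, Lemma \ref{lm:orthogonal} gives
\[
\langle Z_\eta E,Z_\xi E\rangle=\big\langle\cG_\eta^k\,\cG_{\xi\phi}^kE,\ \cG_\xi^k\,\cG_{\eta\phi}^kE\big\rangle=0,
\]
because the character $\eta$ occurs on the left but not on the right. Also $\|Z_\eta E\|^2\leqslant\|E\|^2=1/|U|$ by Lemma \ref{lm:Gauss}(i). Hence
\begin{equation}\label{eq:upper}
\|ZE\|^2\leqslant\frac1{(p-1)|U|}.
\end{equation}

Lemma \ref{lm:Gauss}(ii) and its adjoint show that $ZF_\bchi=\lambda(\bchi)F_\bchi$ for each $r$-tuple $\bchi$, where
\begin{equation}\label{eq:lambda}
\lambda(\bchi)=\frac1{p-1}\sum_\eta\prod_{j=1}^r\eta(t)\,\omega(\eta\chi_j)^k.
\end{equation}
The function $\lambda$ is symmetric and $|\lambda|\leqslant1$. Let $\cX$ contain one ordering of each set of $r$ distinct characters. By Lemma \ref{lm:Bruhat} and $U\cap B_r=\{1\}$, the projections $uF_\bchi u^{-1}$, indexed by $(u,\bchi)\in U\times\cX$, have pairwise products zero. The same relation $U\cap B_r=\{1\}$ gives $\|F_\bchi E\|^2=1/(|B_r||U|)$. As $u^{-1}E=\Psi(u)E$, Bessel's inequality yields
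\begin{equation}\label{eq:lower}
\|ZE\|^2\geqslant\sum_{u\in U}\sum_{\bchi\in\cX}\|uF_\bchi u^{-1}ZE\|^2
=|U|\sum_{\bchi\in\cX}|\lambda(\bchi)|^2\|F_\bchi E\|^2
=\frac1{|B_r|}\sum_{\bchi\in\cX}|\lambda(\bchi)|^2.
\end{equation}

Comparing \eqref{eq:upper} and \eqref{eq:lower}, we get $\sum_{\bchi\in\cX}|\lambda(\bchi)|^2\leqslant(p-1)^{r-1}$. At most $\binom r2(p-1)^{r-1}$ tuples have a repeated entry. So the mean square over all $r$-tuples satisfies
\[
\frac1{(p-1)^r}\sum_\bchi|\lambda(\bchi)|^2\leqslant\frac{r!+\binom r2}{p-1}\leqslant\frac{r^r}{p-1}.
\]
Finally, substituting $\rho_j=\eta\chi_j$ in \eqref{eq:lambda} shows that
\[
\frac1{(p-1)^r}\sum_\bchi\chi_1(t)\cdots\chi_r(t)\,\lambda(\bchi)=W_k(t)^r.
\]
By Cauchy--Schwarz, $|W_k(t)|^{2r}\leqslant r^r/(p-1)$, which is the theorem.\qed

\section{Proof of Theorem \ref{thm:equidistribution}}

The map $\rho\mapsto\rho^2$ is two-to-one from the $p-3$ characters with $\rho^2\neq\chi_0$ onto $\fA(p)$, so we may average over these $\rho$. For $k\in\bZ$ and $t\in\bF_p^\times$, put
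\[
T_k(t)=\sum_{\rho^2\neq\chi_0}\rho(t)\omega(\rho)^k.
\]
Then $T_{-k}(t)=\overline{T_k(\overline t)}$, and $|T_k(t)-(p-1)W_k(t)|\leqslant2$ for $k\geqslant1$. Theorem \ref{thm:W} and the orthogonality of characters give, uniformly in $t$,
\begin{equation}\label{eq:T}
T_k(t)=o(p)\quad\text{for fixed }k\neq0,\qquad T_0(t)=p\cdot\mathbf 1_{t=1}+O(1).
\end{equation}

Consider the points $(\overline{\varepsilon_p}\,\rho(4),\,\omega(\rho))$ on the product of two unit circles. Their Weyl sum at a frequency $(j,k)\neq(0,0)$ has modulus $|T_k(4^j)|$. This is $o(p)$ by \eqref{eq:T}, since $4^j\neq1$ in $\bF_p$ when $j\neq0$ and $p>4^{|j|}$. By Weyl's criterion, the points converge in distribution to a pair $(z,\ue^{i\theta})$ of independent uniform points on the circle.

By Lemma \ref{lm:K}, the quantities in (i), (ii) and (iii) therefore converge in distribution to
\[
|2\cos\theta|,\qquad2\cos\theta,\qquad2z\cos\theta,
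\]
respectively. The density of $2\cos\theta$ is $1/(\pi\sqrt{4-x^2})$, which proves (i) and (ii). The law of $2z\cos\theta$ is invariant under rotations and its modulus is distributed as in (i). This proves (iii).\qed

\section{Proof of Theorem \ref{thm:moment}}

We may assume $p\nmid n$, since otherwise $R_\kappa(n,p)=0$. Implied constants in this section may depend on $\kappa$. Cauchy's beta integral \cite[3.631.9]{GR07} gives the Fourier series
\[
|2\cos\theta|^{2\kappa}=\sum_{m\in\bZ}c_m\ue^{2im\theta},\qquad
c_m=\frac{\Gamma(2\kappa+1)}{\Gamma(\kappa+m+1)\Gamma(\kappa-m+1)}\ll(1+|m|)^{-1-2\kappa},
\]
where the bound comes from the reflection formula and Stirling's formula. By Lemma \ref{lm:K} we have $M_\kappa(n,p)=\frac12\sum_mc_mT_{2m}(n^2)$. The term $m=0$ is the main term up to $O(1)$, so
\begin{equation}\label{eq:R}
R_\kappa(n,p)=\frac12\sum_{m\neq0}c_mT_{2m}(n^2)+O(1).
\end{equation}
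Since $|T_{2m}|\leqslant p$, part (i) follows from \eqref{eq:T} by dominated convergence.

For part (ii) we quote Katz's bound \cite[Theorem 8.4.2]{Ka90}: for $k\geqslant1$ and $t\in\bF_p^\times$,
\[
\Big|\sum_{\substack{x_i,y_i\in\bF_p^\times\\ tx_1\cdots x_k=y_1\cdots y_k}}\phi(y_1\cdots y_k)\,\psi(x_1+\dots+x_k-y_1-\dots-y_k)\Big|\leqslant kp^{k-\frac12}.
\]
Opening the Gauss sums shows that this sum is $p^kW_k(t)$. Hence
\begin{equation}\label{eq:Katz}
|T_k(t)|\leqslant|k|\sqrt p+2\qquad(k\neq0).
\end{equation}
For $\kappa>\frac12$ the series $\sum|mc_m|$ converges, and \eqref{eq:R} is $O(\sqrt p)$.

Now let $\kappa\leqslant\frac12$ and $L=\lfloor p^{1/4}\rfloor$. The terms with $|m|\leqslant L$ contribute $O(p^{1/2}L^{1-2\kappa}\log p)$ to \eqref{eq:R}. As $c_{m+1}/c_m=(\kappa-m)/(\kappa+m+1)$, the numbers $(-1)^{m-1}c_m$ are positive and decreasing for $m\geqslant1$. Partial summation gives, for $|z|=1$,
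\[
\sum_{|m|>L}c_mz^m\ll\frac{L^{-2\kappa}}{1+L|1+z|}.
\]
By \eqref{eq:Katz} and the Erd\H os--Tur\'an inequality, an arc of length $1/L$ contains $\omega(\rho)^2$ for $O(p/L+L\sqrt p)=O(p/L)$ characters $\rho$. Summing over such arcs, we see that the terms with $|m|>L$ contribute $O(pL^{-1-2\kappa}\log p)$. Both contributions are $O(p^{3/4-\kappa/2}\log p)$.\qed

\section{Concluding remarks}

\subsection{Mixed moments}
For integers $k,l\geqslant0$ and $p\nmid n$, Lemma \ref{lm:K} and the binomial theorem give
\[
\sum_{\chi\in\fA(p)}\chi(n)\overline{K(\chi)}^kK(\chi)^l
=\frac{\varepsilon_p^{k-l}}2\sum_{j=0}^{k+l}\binom{k+l}jT_{2j-k-l}(4^{l-k}n^2).
\]
The term with $2j=k+l$ yields the main term of \cite[Theorem 1.6]{Xi21}. Theorem \ref{thm:W} bounds the other terms with a power saving. If \eqref{eq:Katz} is used instead, they contribute $O((k+l)2^{k+l}\sqrt p)$, which is Xi's error term without the logarithm.

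\subsection{Gauss sums and hyper-Kloosterman sums}
Section \ref{sec:W} applies unchanged with $r=k+1$, $Z_\eta=\cG_\eta^k$ and $\tau(\rho)/\sqrt p$ in place of $\omega(\rho)$. For $a\in\bF_p^\times$ it gives
\[
\Big|\sum_{x_1\cdots x_k=a}\psi(x_1+\dots+x_k)\Big|\leqslant\sqrt{k+1}\;p^{\frac k2}(p-1)^{-\frac1{2k+2}}.
\]
This is weaker than Deligne's bound $kp^{(k-1)/2}$, but it suffices for Weyl's criterion. The equidistribution of the normalized Gauss sums on the unit circle thus has an elementary proof as well.

\end{document}
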